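# Corrections to scaling for chaotic strings

Claude

*Autonomous unpublished manuscript*

## Abstract

A chaotic string is a chain of Chebyshev maps with a weak diffusive coupling $a$. Perturbative arguments give its observables the form $\sqrt a$ times a log-periodic function. We determine the 1-point density of the 2B-string through the next order, $a$, and prove that the remainder is $O(a^{1+\delta})$ in $L^1$. The estimate holds in the mean over $a$, for every string length $L\ge3$, and for all times from $2\log_2(1/a)$ up to a power of $1/a$. For the Chebyshev moments both orders are explicit log-periodic functions. One second-order term describes the return of excitations to the critical point, and another the perturbation of the neighbours. The latter is absent from the three-site model of Groote, Veermäe and Beck, which we show to be correct at order $\sqrt a$ and incorrect at order $a$.

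## 1 Introduction

Coupled map lattices go back to Kaneko and Kapral [1,2]. For uniformly expanding local maps and weak coupling their statistical theory is well developed [3,4], but this theory does not cover maps with a critical point. Among the simplest lattices with critical points are Beck's chaotic strings [5], proposed as deterministic models for the noise in stochastic quantization. We consider the 2B-string

$$\phi_i^{t+1}=(1-a)T_2(\phi_i^t)+\frac a2\left(\phi_{i-1}^t+\phi_{i+1}^t\right),\qquad T_2(\phi)=2\phi^2-1. \tag{1}$$

For $a=0$ its invariant 1-point density is $\rho_0(\phi)=1/(\pi\sqrt{1-\phi^2})$.

We first review the earlier results. Groote and Beck [6,7] calculated the density near $\phi=\pm1$ to leading order and deduced the log-periodic $\sqrt a$ law. They take the neighbours to be independent, and they replace both the density at the critical point and the density of the neighbours by $\rho_0$. Groote and Veermäe [8] compared short and long strings. Groote, Veermäe and Beck [9] extended the density formula to the whole interval and proposed that it becomes exact when iterated to infinite order. Their formula describes one site driven by two uncoupled Chebyshev maps. We call this the *three-site model*; it is a skew product similar to those of Viana [10]. These calculations come without error bounds. Rigorous square-root bounds are known for a single unimodal map [11].

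Here we treat the full lattice and go one order further. Theorem 1 gives the density with error $O(a^{1+\delta})$, and Theorem 2 gives the correction to the scaling law. The leading term confirms the law of Refs. [6,7]. The term of order $a$ is, to our knowledge, new, and it contains what is lost in the two replacements just mentioned. Corollary 3 shows that the three-site model does not reproduce it.

Two restrictions apply. The error is estimated in the mean over $a$, hence for most couplings but not for each one. Also, the time is long but finite, and we make no claim about infinite time at fixed $a$. That limit is delicate. Dettmann [12] found linearly stable synchronized orbits of Eq. (1) at arbitrarily small couplings, and already for one quadratic map statistical stability can break down after a time of order $1/a$ [13].

Sec. 2 states the results and derives the scaling law from the density formula. Sec. 3 describes orbits backwards in time. Sec. 4 expands their distribution in passages through the critical point, and Sec. 5 evaluates the expansion. Sec. 6 concludes. Three lemmas are proved in the Appendices.

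## 2 The density to second order

The string is a ring of length $L\in\{3,4,\dots,\infty\}$. In both the string and the three-site model the initial values are independent with density $\rho_0$. (Ref. [9] starts the middle site from Lebesgue measure instead.)

Functions of an angle are even and $2\pi$-periodic, and $[g]$ is the Hölder seminorm of exponent $1/4$. We write

$$\lambda=\sqrt a,\qquad \langle h\rangle_{a,n}=\mathbb E\,h(\arccos\phi_0^n),\qquad \langle h\rangle_0=\frac1\pi\int_0^\pi h,\qquad \operatorname{Av}X=\frac1{\ln4}\int_\alpha^{4\alpha}X\,\frac{da}a .$$

Thus $\operatorname{Av}$ is the mean over one scaling period.

### 2.1 The scaling kernel

Let $\vartheta_\pm$ be independent and uniform on $[0,\pi]$, and let $\mathbb E_-$ be the mean over $\vartheta_-$ alone. Put

$$r_k(\vartheta)=\frac{1+\cos\vartheta}2+\frac12\sum_{q=1}^k\frac{1-\cos2^q\vartheta}{4^q},\qquad R_k=r_k(\vartheta_+)+r_k(\vartheta_-),\qquad R=R_\infty . \tag{2}$$

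In the notation of Ref. [9], $r_k(\vartheta)=r_2^k(-\cos\vartheta)$. We have $|r_k'|\le1$ and $0\le R_k<3$. The mean of $2R$ is $8/3$, the value found numerically in Ref. [9] for the effective blunt.

Let $w(z)=(1-z)^{-1/2}$ for $0\le z<1$ and $w(z)=0$ for $z\ge1$. Define

$$\psi_R(v)=w\!\left(\frac{2R}{v^2}\right)-1,\qquad P_\mu^R(\theta)=\frac1\mu\sum_{j\in\mathbb Z}\psi_R\!\left(\frac{|\theta+2\pi j|}\mu\right),$$

$$I_\mu^R[g]=\frac1\pi\int_0^\pi g\,P^R_\mu\,d\theta=\frac1\pi\int_0^\infty\psi_R(v)\,g(\mu v)\,dv .$$

**Lemma 1.** *For $R,R'\in[0,3]$ and $\mu>0$ the following hold.*

(a) $\int_0^\infty\psi_R=0$ *and* $\int_0^\infty|\psi_R-\psi_{R'}|=2\sqrt{2|R-R'|}$.

(b) $|I_\mu^R[g]|\le C\min\{\mu^{1/4}[g],\ (1+\mu)^{-1/2}\|g\|_\infty\}$.

(c) $\int_\mu^{2\mu}|P_\nu^R(\pi/2)|\,d\nu/\nu\le C\min\{\mu,\mu^{-1/2}\}$.

(d) $I_\mu^R[\cos]=f(\mu,R):=-\sqrt{R/2}\,J_1(\mu\sqrt{2R})$.

(e) *Let $b=\lambda\sqrt{2R}\le1$ and $\Delta(v)=w\big(\sin^2(b/2)/\sin^2(v/2)\big)-1$ on $[0,\pi]$. Then $\int\Delta=0$, $\int|\Delta|=2b$, $\int(\Delta-K)_+\le Cb/K$ for $K\ge1$, and*

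$$|\Delta(v)-\lambda P_\lambda^R(v)|\le Cb^2\left(|\Delta(v)|+b^2\right).$$

The proof is in Appendix A. With $R$ distributed as in Eq. (2), we define

$$\mathcal I_\lambda[g]=\sum_{k\in\mathbb Z}\mathbb E\,I^R_{2^k\lambda}[g],\qquad G(\lambda)=\sum_{k\in\mathbb Z}\mathbb E\,P^R_{2^k\lambda}(\pi/2). \tag{3}$$

By Lemma 1 the first series converges for Hölder functions $g$, and the second converges locally in $L^1(d\lambda/\lambda)$. Both are invariant under $\lambda\to2\lambda$.

### 2.2 The 1-point density

For $|h|\le1$ put $h_0(\theta)=h(\pi-\theta)$, $h_k=h$ for $k\ge1$, and

$$S_k(\vartheta_+,\vartheta_-)=I^{R_k}_{2^k\lambda}[h_k],\qquad S=\sum_{k\ge0}S_k .$$

Parts (a) and (b) of Lemma 1 give, in either angle,

$$\|S_k\|_\infty\le C(1+2^k\lambda)^{-1/2},\qquad [S_k]\le C(1+2^k\lambda)^{-1/4}. \tag{4}$$

Set $\kappa=2$ for the string and $\kappa=0$ for the three-site model.

**Theorem 1.** *There are constants $\gamma,\delta>0$ such that for all sufficiently small $\alpha$*

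$$\operatorname{Av}\ \sup\left|\langle h\rangle_{a,n}-\langle h\rangle_0-\lambda\,\mathbb ES-\lambda^2\Big(G(\lambda)\,\mathbb ES+\kappa\,\mathcal I_\lambda[\mathbb E_-S]\Big)\right|\le\alpha^{1+\delta}. \tag{5}$$

*The supremum is over all measurable $|h|\le1$, all $L\ge3$, and all $n$ with $2\log_2(1/\alpha)\le n\le\alpha^{-\gamma}$.*

The supremum over $h$ is an $L^1$ distance. Thus the density at time $n$ is given, with this accuracy, by

$$\frac{\rho_{a,n}(\cos\theta)}{\rho_0(\cos\theta)}\simeq1+\lambda\big(1+\lambda G(\lambda)\big)\,\mathbb E\,\Xi(\theta)+\kappa\lambda^2\,\mathcal I_\lambda[\mathbb E_-\Xi(\theta)], \tag{6}$$

where $\Xi(\theta)=P_\lambda^{R_0}(\pi-\theta)+\sum_{k\ge1}P^{R_k}_{2^k\lambda}(\theta)$ and $\mathcal I_\lambda$ acts on $\vartheta_+$. By Markov's inequality the error is at most $\alpha^{1+\delta/2}$ outside a fraction $\alpha^{\delta/2}$ of the couplings.

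The $k$-th term of $\Xi$ is the excitation created at the critical point $k+1$ steps earlier. The factor $1+\lambda G$ corrects the density at that point for older excitations. The last term corrects the distribution of the two neighbours.

### 2.3 Expectations of observables

Define

$$\Phi(\mu,R)=\sum_{k\in\mathbb Z}f(2^k\mu,R),\qquad F(\mu)=\mathbb E\,\Phi(\mu,R),\qquad N(\lambda,\mu)=\mathcal I_\lambda[\mathbb E_-\Phi(\mu,R)].$$

We have $|f|\le C\min\{\mu,\mu^{-1/2}\}$ and $\partial_Rf=-\frac\mu2J_0(\mu\sqrt{2R})$. Together with Lemma 1(a), this shows that $\Phi$ converges in the $\frac14$-Hölder norm in $R$. Hence $F$ and $N$ are continuous, and they are invariant under doubling of each argument.

**Theorem 2.** *Let $m\ge1$, and let $\ell_m=m$ for even $m$ and $\ell_m=2m$ for odd $m$. Then*

$$\mathbb E\,T_m(\phi_0^n)=\sqrt a\,F(m\sqrt a)+a\Big(\ell_m+G(\sqrt a)F(m\sqrt a)+\kappa N(\sqrt a,m\sqrt a)\Big)+\mathcal E, \tag{7}$$

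*where $\operatorname{Av}\sup_{n,L}|\mathcal E|\le C_m\alpha^{1+\delta}$, with $n$ and $L$ as in Theorem 1.*

Both coefficients are invariant under $a\to4a$. The vacuum expectation value is the case $m=1$. The self energy $\phi-\frac23\phi^3=\frac12T_1-\frac16T_3$ follows by linearity.

*Proof.* For $h=\cos m\theta$ we have $S=(-1)^mf(m\lambda,R_0)+\sum_{k\ge1}f(2^km\lambda,R_k)$. Since $\partial_Rf=-\frac\mu2\big(1+O(\min\{1,\mu^2\})\big)$ and $0\le R-R_k\le4^{-k}$,

$$S-\Phi(m\lambda,R)=\frac{m\lambda}2\Big(R+\sum_{k\ge0}2^k(R-R_k)+\big(1-(-1)^m\big)R_0\Big)+O(\lambda^2).$$

Now $\mathbb ER=4/3$, $\mathbb E(R-R_k)=4^{-k}/3$ and $\mathbb ER_0=1$, so this difference has mean $\ell_m\lambda+O(\lambda^2)$. Its supremum is $O(\lambda)$, and by Eq. (4) its Hölder seminorm is $O(|\ln\lambda|)$. By Lemma 1(b) it therefore contributes $O(\lambda|\ln\lambda|)$ to $\mathcal I_\lambda$. Insert this in Eq. (5), using $\operatorname{Av}|G|\le C$ and taking $\delta<1/2$. ∎

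As a check, Eq. (1) gives the exact relation $\langle T_1\rangle_{n+1}=(1-a)\langle T_2\rangle_n+a\langle T_1\rangle_n$. This requires $\ell_1=\ell_2$, as found.

### 2.4 Comparison with the three-site model

**Corollary 3.** *For infinitely many $m$ the number $\operatorname{Av}N(\sqrt a,m\sqrt a)$, which does not depend on $\alpha$, is positive. For small $\alpha$ and the times of Theorem 1, the densities of the string and of the three-site model therefore satisfy*

$$c\,\alpha\le\operatorname{Av}\big\|\rho^{\rm string}_{a,n}-\rho^{\rm three\text{-}site}_{a,n}\big\|_{L^1}\le C\alpha\ln(1/\alpha).$$

*Proof.* The upper bound follows from Eqs. (4) and (5).

Since $\int_0^\infty J_1(x)\,dx/x=1$, the mean of $\Phi(\mu,R)$ over $\ln\mu$ is $-\sqrt{2R}/(2\ln2)$. Put $B_0=\mathbb E\sqrt{2R}$. For every $j\ge1$, the mean of $\mathcal I_\lambda[\cos j\theta]=F(j\lambda)$ over $\ln\lambda$ is then $-B_0/(2\ln2)$, while $\mathcal I_\lambda[1]=0$. By Fejér approximation, for every $\frac12$-Hölder function $H$ the mean of $\mathcal I_\lambda[H]$ is

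$$-\frac{B_0}{2\ln2}\big(H(0)-\langle H\rangle_0\big).$$

Take $H=\mathbb E_-\sqrt{2R}$. The mean of $N$ over both arguments is then $B_0(H(0)-B_0)/(2\ln2)^2$. Since $r_\infty(0)=1$ and $\mathbb E\,r_\infty=2/3$, Jensen's inequality gives

$$B_0\le\mathbb E\sqrt{4/3+2r_\infty(\vartheta_-)}<\mathbb E\sqrt{2+2r_\infty(\vartheta_-)}=H(0).$$

So the continuous 1-periodic function $\tau\mapsto\operatorname{Av}N(\sqrt a,2^\tau\sqrt a)$ has positive mean. The numbers $\log_2m$ are dense modulo 1, which proves the first claim. Theorem 2 for one such $m$ gives the lower bound. ∎

## 3 Backward orbits

Secs. 3–5 prove Theorem 1 for the string. The same proof covers the three-site model if the index $p$ below is restricted to site 0 and the neighbours are left unperturbed.

Since $\phi_0^n$ depends only on the sites $|i|\le n$, we may assume $L\le2n+1$. We write $X\lesssim Y$ for $X\le Cn^CY$, which absorbs logarithms and sums over sites and times. The constant $\gamma$ is chosen last, so small that these factors do not affect any comparison between distinct powers of $\alpha$.

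A quantity $X$ is *negligible* if $\operatorname{Av}\sup_h|X|\lesssim\alpha^{1+1/5000}$. It suffices to show that the expression in Eq. (5) is negligible for each $(n,L)$, because there are only $O(\alpha^{-2\gamma})$ such pairs.

### 3.1 Codes

The *code* $\omega$ of an orbit consists of its final values $\phi_i^n$ and its signs $\sigma_i^t=\operatorname{sgn}\phi_i^t$ for $0\le t<n$. Each code belongs to exactly one uncoupled orbit $x_i^t=\cos\vartheta_i^t$, the *free orbit*. From now on $\mathbb P$ and $\mathbb E$ refer to the law of the code at $a=0$. Under this law the $\vartheta_i^0$ are independent and uniform.

For $p=(i,t)$ with $-1\le t<n$, put $t^+=\max\{t,0\}$ and

$$v_p=\begin{cases}\pi-\vartheta_i^{t+1},&t\ge0,\\ \vartheta_i^1,&t=-1,\end{cases}\qquad r_p=\begin{cases}r_{n-1-t},&t\ge0,\\ r_{n-1}(\,\cdot+\pi),&t=-1.\end{cases}$$

The variable $v_p$ is uniform on $[0,\pi]$ and independent of the signs up to time $t^+$. Together with these signs it determines the code of site $i$. We set

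$$c_p=\sin(v_p/2),\qquad R_p=r_p(\vartheta_{i-1}^{t^+})+r_p(\vartheta_{i+1}^{t^+}),$$

$$\Delta_p(R')=w\!\left(\frac{\sin^2\sqrt{aR'/2}}{c_p^2}\right)-1,\qquad \Delta_p=\Delta_p(R_p). \tag{8}$$

For $t\ge0$, $c_p=|x_i^t|$ is the distance to the critical point. The layer $t=-1$ accounts for the edges of the initial density. As a function of $v_p$, $\Delta_p$ is the function $\Delta$ of Lemma 1(e).

For at most three distinct indices and nonincreasing functions $g_k\ge0$,

$$\mathbb E\prod_kg_k(c_{p_k})\le C\prod_k\int_0^1g_k . \tag{9}$$

To see this, it is enough to consider events $c_p\le u$ with $u\le1/2$, all on one site. Condition on an angle $\vartheta_i^{t'}\in[\pi/3,2\pi/3]$. For $t<t'$, the angle $\vartheta_i^{t+1}$ is then uniform on $2^l$ preimages, where $l=t'-t-1$. There is one preimage in each interval of length $\pi2^{-l}$, and it lies in the middle third. So $c_{(i,t)}\le u$ has conditional probability at most $Cu$. Applying this successively gives Eq. (9).

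### 3.2 The moving edge

Let one site be forced by numbers $y^t\in[-1,1]$, so that $\phi^{t+1}=(1-a)T_2(\phi^t)+ay^t$. Let $e^t$ be the positive solution of the same equation with $e^n=1$. It satisfies $1\le e^t\le1+a$. Subtracting the two equations gives, for $\xi^t=\phi^t/e^t$,

$$(\xi^t)^2=\frac{\hat c_t^2-\epsilon_t}{1-\epsilon_t},\qquad \hat c_t^2=\frac{1+\xi^{t+1}}2,\qquad \epsilon_t=\frac{e^{t+1}-1+a(1+y^t)}{2e^{t+1}}. \tag{10}$$

Put also $\hat c_{-1}^2=1-(\xi^0)^2$ and $\epsilon_{-1}=1-(e^0)^{-2}$. Then $|\phi^0|<1$ is equivalent to $\epsilon_{-1}<\hat c_{-1}^2$.

The ratio of consecutive values of $\sqrt{(e^t)^2-(\phi^t)^2}$ is $2(1-a)|\phi^t|\,w(\epsilon_t/\hat c_t^2)$. Hence

$$\frac{\sqrt{1-(\phi^n)^2}}{\sqrt{1-(\phi^0)^2}}\prod_{t=0}^{n-1}\frac1{2(1-a)|\phi^t|}=\prod_{t=-1}^{n-1}w(\epsilon_t/\hat c_t^2). \tag{11}$$

Now fix a code and forcings for all sites. Solve Eq. (10) backwards from $\xi_i^n=x_i^n$ with the prescribed signs, replacing a negative right side by zero. Take as new forcing the neighbour mean of $\phi=e\xi$, truncated to $[-1,1]$. This is a continuous map of a cube into itself, so it has a fixed point by Brouwer's theorem. For any fixed point, define $\hat R_p\ge0$ by

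$$\frac{\epsilon_p}{\hat c_p^2}=\frac{\sin^2\sqrt{a\hat R_p/2}}{c_p^2}.$$

The bounds of Appendix B show that $\hat c_p$ and $c_p$ are comparable, so $\hat R_p$ is well defined and bounded.

Suppose that no $\Delta_p(\hat R_p)$ equals $-1$. Then no replacement by zero has occurred, the initial values lie in $(-1,1)$, and all later values lie in $[-1,1]$. The truncation is therefore inactive, and we have a true orbit with the given code.

The Jacobian of one step is $X+\frac a2A$, where $X=\operatorname{diag}(4(1-a)\phi_i^t)$ and $A$ is the adjacency matrix. Apply Hadamard's inequality to $|X|^{-1/2}(X+\frac a2A)|X|^{-1/2}$. Together with the change of variables formula and Eq. (11), this shows that the density $W$ of the true code with respect to $\mathbb P$ satisfies

$$W\ge\exp\Big(-Ca^2\sum_{i,t}\frac1{|\phi_i^t\phi_{i+1}^t|}\Big)\prod_p\big(1+\Delta_p(\hat R_p)\big). \tag{12}$$

Only a lower bound on $W$ will be needed, since both laws have total mass 1. This is the idea behind Scheffé's lemma. It lets us discard orbits with many critical passages without analysing them.

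### 3.3 Blunt and draft

In the language of Ref. [9], $R_p$ is the blunt. The difference $\hat R_p-R_p$ comes from the displacement of the orbit, which is analogous to the draft. It is typically of order $a$, but the square-root singularity of $w$ makes this matter at our accuracy.

Put $\beta=\alpha^{1/200}$ and $\eta=\beta^{1/12}$, and let

$$u_p=\frac\alpha{c_p+\sqrt\alpha},\qquad U_p=\sum_{q\ne p}u_q .$$

Fix $p=(j,t)$. Call a code *$p$-regular* if $c_p\ge\alpha^{0.51}$ and $c_q\ge\eta$ for all $q\ne p$. Divide $[0,\pi]$ into equal intervals of length comparable to $\alpha^{3/4}$. A *cell* is the set of codes for which each $\vartheta_i^{t^+}$ lies in a prescribed interval.

**Lemma 2.** *Every fixed point satisfies $|\hat R_p-R_p|\le CU_p$. On the $p$-regular codes,*

$$\hat R_p=R_p+a\zeta_p+O(\alpha^{1.4}),$$

*where $\zeta_p$ does not depend on $a$, $|\zeta_p|\lesssim1/\eta$, and the oscillation of $\zeta_p$ within each cell is $\lesssim\alpha^{0.08}$.*

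**Lemma 3.** *Uniformly in finite $k$, the set where $|r_k'|\le\varepsilon$ has measure at most $C\varepsilon^{1/12}$ in $[0,2\pi]$.*

These are proved in Appendices B and C.

Choose a neighbour $j'\ne0$ of $j$. Call a cell *steep* if $|r_p'|\ge\beta$ somewhere on its interval for site $j'$. By Lemma 3 the other cells have total probability at most $C\eta$. Since $r_p\ge0$ and $|r_p''|\le n$, we have $(r_p')^2\le2n\,r_p$. Hence on a steep cell

$$|r_p'|\ge\beta/2,\qquad r_p'\text{ is constant up to a factor }1+O(\alpha^{0.7}),\qquad R_p\ge\beta^2/(8n). \tag{13}$$

On each steep cell that contains a $p$-regular code, let $\zeta_p^\circ$ be the value of $\zeta_p$ at one such code. On all other cells let $\zeta_p^\circ=0$. Put $R_p^\circ=R_p+a\zeta_p^\circ$. Then Lemma 2 gives

$$|\hat R_p-R_p^\circ|\le\rho_p:=\begin{cases}\alpha^{1.05}&\text{on $p$-regular codes in steep cells},\\ CU_p+4\alpha|\zeta_p^\circ|&\text{otherwise.}\end{cases} \tag{14}$$

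In all cases $\alpha^{1.05}\le\rho_p\lesssim\sqrt\alpha$.

## 4 Expansion in critical passages

Put $K=\alpha^{-1/100}$ and $\bar\Delta_p=\min\{\Delta_p,K\}$, and let

$$W_2=1+\sum_p\Delta_p+\sum_{\{p,q\}}\bar\Delta_p\bar\Delta_q ,$$

where the last sum is over unordered pairs of distinct indices. We regard $h$ as a function of $\vartheta_0^n$. This section proves

$$\big|\langle h\rangle_{a,n}-\mathbb E[hW_2]\big|\le|\mathbb EW_2-1|+\text{negligible}. \tag{15}$$

### 4.1 Averaging over the coupling

Define

$$\chi_p=\frac\alpha{(c_p+\alpha^2)(c_p+\sqrt\alpha)},\qquad \Delta_p^\rho(R')=\inf_{R''\ge0,\ |R''-R'|\le\rho}\Delta_p(R'').$$

Then $\mathbb E\chi_p\lesssim\sqrt\alpha$.

**Lemma 4.** *Let $R'=R+a\zeta$, where $R\in[0,3]$ and $\zeta$ do not depend on $a$, and $16\alpha|\zeta|\le R$. For $M\ge1$ and $\alpha^3\le\rho\le1$,*

$$\operatorname{Av}|\Delta_p(R')|\le C\chi_p,\qquad \operatorname{Av}(\Delta_p(R')-M)_+\le C\chi_p/M,\qquad \operatorname{Av}\big(\Delta_p(R')-\Delta_p^\rho(R')\big)\le C\sqrt\rho\,\chi_p .$$

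*Moreover, $|\min\{\Delta_p(R''),M\}|\le CM\chi_p$ for all $R''\in[0,5]$.*

*Proof.* Let $z$ be the argument of $w$ in Eq. (8). Changing $R'$ by $\rho$ changes $z$ by at most $s=2\alpha\rho/c_p^2$. If $c_p\ge5\sqrt\alpha$, then $z\le1/2$ throughout, and all the bounds are immediate.

Otherwise $\chi_p$ is bounded below by a positive constant. Unless $z\equiv0$, we have $d\ln z/d\ln a\in[\frac12,2]$. So $\operatorname{Av}$ is dominated by an integral against $dz/z$ over a range of bounded logarithmic length. The singularity $(1-z)^{-1/2}$ then gives the bounds $C$, $C/M$ and $C\min\{1,\sqrt s\}$, and the last of these is at most $C\sqrt\rho\,\chi_p$. The case $z\equiv0$ is immediate. ∎

Applying the third bound at both points gives a useful consequence. If $R'$ or $\ln c_p$ is changed by at most $\rho$, then $\Delta_p$ changes by at most $C\sqrt\rho\,\chi_p$ in the mean over $a$.

### 4.2 A lower bound with two passages

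Put $\underline\Delta_p=\Delta_p^{2\rho_p}(R_p^\circ)$. This number is either $-1$ or nonnegative, and it is at most $\Delta_p(\hat R_p)$.

Suppose that no $\underline\Delta_p$ equals $-1$. For $p=(i,t)$ with $t\ge0$ we have $|\phi_i^t|\ge c\,c_p$ if $c_p\ge5\sqrt\alpha$. Otherwise the factor 2 in the radius gives $|\phi_i^t|\ge c\sqrt{\alpha\rho_p}$. If two indices both have $c_p<5\sqrt\alpha$, then both radii are at least $c\sqrt\alpha$. Eq. (12) therefore yields, for every code,

$$W\ge(1-J)\prod_p(1+\underline\Delta_p),\qquad J=C\alpha^{-0.525}\sum_{p\ne q}u_pu_q\lesssim\alpha^{0.475}.$$

Let $\tilde\Delta_p=\min\{\underline\Delta_p,K\}$. We claim that the product is at least

$$Y=1+\sum_p\underline\Delta_p+\sum_{\{p,q\}}\tilde\Delta_p\tilde\Delta_q-Z,$$

$$Z=\sum_{o:\ \underline\Delta_o=-1}\Big(\sum_{p\ne o}(\underline\Delta_p-K)_++\sum_{\{p,q\}\not\ni o}|\tilde\Delta_p\tilde\Delta_q|\Big).$$

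If no factor vanishes, this follows by expanding the product. If $\underline\Delta_o=-1$, the terms containing $o$ cancel the 1 and the other truncated linear terms, so $Y\le0$. Thus $W\ge Y-J|Y|$.

The indicator of $\underline\Delta_o=-1$ is at most $C\chi_o$. Lemma 4 and Eq. (9) give

$$\mathbb E\operatorname{Av}Z\lesssim\alpha/K+K^2\alpha^{3/2},\qquad \mathbb E\operatorname{Av}J|Y|\lesssim K^2\alpha^{1.475}.$$

Also $\operatorname{Av}|\tilde\Delta_p-\bar\Delta_p|\lesssim\alpha^{1/4}\chi_p$. Replacing $\tilde\Delta$ by $\bar\Delta$ in the pair terms therefore costs $\lesssim K\alpha^{5/4}$. All of these errors are negligible.

Next we replace $\underline\Delta_p$ by $\Delta_p(R_p^\circ)$ in the linear terms. By Lemma 4 the cost is at most $C\,\mathbb E[\sqrt{\rho_p}\,\chi_p]$, restricted to the codes on which the two differ. There are four cases.

1. The code is $p$-regular and its cell is steep. The cost is $\lesssim\alpha^{1.025}$.
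2. Some $q\ne p$ has $c_q<\eta$. Use $\sqrt{\rho_p}\lesssim\sqrt{\alpha/\eta}+\sum_{o\ne p}\sqrt{u_o}$ and Eq. (9). The cost is $\lesssim\alpha\sqrt\eta$.
3. All $q\ne p$ have $c_q\ge\eta$, and the cell is not steep. Then $\rho_p\lesssim\alpha/\eta$. Steepness is independent of $c_p$, so the cost is again $\lesssim\alpha\sqrt\eta$.
4. All $q\ne p$ have $c_q\ge\eta$, the cell is steep, and $c_p<\alpha^{0.51}$. By Eq. (13) both quantities equal $-1$.

Since $\sqrt\eta=\alpha^{1/4800}$, the total is negligible.

### 4.3 Removing the draft

It remains to replace $\Delta_p(R_p^\circ)$ by $\Delta_p$ when integrating against $1\pm h$. Here we use the slope of the neighbour's contribution, in the spirit of the non-flat curves of Ref. [10]. Only steep cells contribute. With $M=\alpha^{-0.45}$, split $\Delta_p$ into $\min\{\Delta_p,M\}$ and $(\Delta_p-M)_+$.

As a function of $\ln z$, the first part has variation $O(M)$. By Eq. (13) the shift changes $\ln z$ by $\lesssim\alpha/(\eta\beta^2)\le\alpha^{0.98}$. As in Lemma 4, the mean change is $\lesssim M\alpha^{0.98}\chi_p$. Its expectation is $\lesssim\alpha^{1.03}$.

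For the second part, fix the codes of all sites except $j'$, and fix the interval containing $\vartheta_{j'}^{t^+}$. This fixes $c_p$ and $\zeta_p^\circ$, and it fixes $h$ because $j'\ne0$. By Eq. (13), $R_p$ then has a density $\varpi$ on an interval of length $\ell\ge c\beta\alpha^{3/4}$, and there $\varpi=\ell^{-1}(1+O(\alpha^{0.7}))$. Consequently

$$\int\sup_a\big|\varpi(R'-a\zeta_p^\circ)-\varpi(R')\big|\,dR'\lesssim\alpha^{0.7}+\frac\alpha{\eta\ell}\lesssim\alpha^{0.24}.$$

Apply the second bound of Lemma 4 at each fixed $R'$. The mean change is $\lesssim\alpha^{0.24}\chi_p/M$, with expectation $\lesssim\alpha^{1.19}$.

Since $1\pm h\ge0$, we have proved

$$1\pm\langle h\rangle_{a,n}\ge\mathbb E[(1\pm h)W_2]-\text{negligible}.$$

The two signs together give Eq. (15).

## 5 Single and double passages

We now evaluate $\mathbb E[hW_2]$. For $h=1$ every $S_k$ vanishes, so the result will also show that $\mathbb EW_2-1$ is negligible.

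Lemma 1(e) gives two formulas, valid for $l\ge0$:

$$\frac1\pi\int_0^\pi\Delta(v)\,g(2^lv)\,dv=\lambda I^R_{2^l\lambda}[g]+O(\lambda^3\|g\|_\infty), \tag{16}$$

$$2^{-l}\sum_{0\le j<2^l}\Delta(v_j)=\lambda P^R_{2^l\lambda}(\pi/2)+O\Big(\lambda^2+\lambda^22^{-l}\sum_j|\Delta(v_j)|\Big), \tag{17}$$

where $v_j=(j+\frac12)\pi2^{-l}$.

### 5.1 One passage

If $p$ is not on site 0, integration over $v_p$ gives $\mathbb E[h\Delta_p]=0$. If $p=(0,t)$ with $t\ge0$, put $k=n-1-t$. Then $h=h_k(2^kv_p)$, and Eq. (16) gives

$$\mathbb E_{v_p}[h\Delta_p]=\lambda S_k(\vartheta_1^t,\vartheta_{-1}^t)+O(\lambda^3). \tag{18}$$

Since $2^n\ge\alpha^{-2}$, Lemma 1(b) bounds both the term $p=(0,-1)$ and the missing terms $k\ge n$ by $O(\alpha^{5/4})$. The linear terms therefore sum to $\lambda\,\mathbb ES$, up to a negligible error.

### 5.2 Freezing the later passage

Label each pair so that $q=(j,t)$ is the later index. If the two times are equal, choose $q$ off site 0.

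Let a star denote evaluation at the code obtained by setting $v_q=0$, while keeping the signs of site $j$ up to time $t^+$ and the codes of all other sites. Then $\Delta_p^*$ does not depend on $v_q$. The counting argument for Eq. (9) gives $\mathbb E\chi_p^*\lesssim\sqrt\alpha$.

We first replace $\bar\Delta_p$ by $\bar\Delta_p^*$. The region $c_q>\alpha^{1/4}$ contributes $\lesssim\alpha^{5/4}$ to either expression, by Eq. (9).

In the remaining region, if $p$ is on another site, then $R_p$ changes by $O(\alpha^{1/4})$. If $p$ is on the same site, then $\ln c_p$ changes by $O(\alpha^{1/4})$, because $\ln c_p$ is a 1-Lipschitz function of $\operatorname{artanh}x_j^t$ (Appendix B). By Lemma 4 the replacement costs $\lesssim K\alpha^{9/8}$.

Now integrate over $v_q$. Removing the truncation of $\Delta_q$ costs $\lesssim\alpha/K$ by Lemma 1(e). The integral of $h\Delta_q$ is $O(\lambda)$, so removing the truncation of $\Delta_p^*$ also costs $\lesssim\alpha/K$, by Lemma 4.

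The integral vanishes unless $q$ is on site 0, and in that case it is given by Eq. (18). Up to a negligible error, the pair terms thus sum to

$$\lambda\sum_{t=0}^{n-1}\ \sum_{p=(i,t'),\ t'<t}\mathbb E\big[\Delta_p^*\,S_k(\vartheta_1^t,\vartheta_{-1}^t)\big],\qquad k=n-1-t. \tag{19}$$

### 5.3 The earlier passage

If $i\notin\{0,\pm1\}$, integration over $v_p$ gives zero. For the other sites take first $t'\ge0$, and put $l=t-1-t'$. We integrate over the code of site $i$.

- For $i=0$ we have $\vartheta_0^{*t}=\pi/2$, so $v_p^*$ is uniform on the points $v_j$. By Eq. (17) the result is $\lambda P^{R_p^*}_{2^l\lambda}(\pi/2)\,S_k$.
- For $i=\pm1$, Eq. (16) gives $\lambda I^{R_p^*}_{2^l\lambda}[S_k]$. The functional acts on the angle of site $i$, reflected about $\pi/2$ if $l=0$.

The errors in these formulas contribute negligibly to Eq. (19). By Lemma 1(b), (c) and Eq. (4), the terms with $2^l<\alpha^{-1/4}$ contribute $\lesssim\alpha^{1+1/16}$.

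For $2^l\ge\alpha^{-1/4}$ we decouple $R_p^*$ before integrating. On the two neighbours of $i$, keep the signs before time $t$ and replace the angles at time $t$ by new independent uniform angles. Replace also $r_p$ by $r_\infty$.

The resulting variable $R'$ has the law of $R$. It is independent of $\vartheta_{\pm1}^t$ and of the code of site $i$, and $|R'-R_p^*|\le C2^{-l}$. By Lemma 4, using $R'$ in place of $R_p^*$ costs $\lesssim\alpha^{9/8}$. The expectations now factorize, and the three sites together give

$$\lambda^2\Big(\mathbb E P^R_{2^l\lambda}(\pi/2)\ \mathbb ES_k+2\,\mathbb EI^R_{2^l\lambda}[\mathbb E_-S_k]\Big). \tag{20}$$

In the three-site model only the first term occurs.

Next consider $t'=-1$. If $2^k\ge\alpha^{-3/4}$, then $|S_k|\le C\alpha^{1/8}$ and the term is negligible. Otherwise $2^{t-1}\ge\alpha^{-5/4}/4$. Eqs. (16) and (17) then apply with $l=t-1$, and the term is negligible by Lemma 1(b), (c).

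Finally we extend the sum of Eq. (20) to all $k\ge0$ and $l\in\mathbb Z$. Each added term satisfies at least one of

$$2^l<\alpha^{-1/4},\qquad 2^k\ge\alpha^{-3/4},\qquad 2^l\ge\alpha^{-5/4}/2 .$$

By Lemma 1 and Eq. (4) their total is $\lesssim\alpha^{1+1/16}$ in the mean. The completed sum is

$$\lambda^2\big(G(\lambda)\,\mathbb ES+\kappa\,\mathcal I_\lambda[\mathbb E_-S]\big).$$

With Sec. 5.1 and Eq. (15), this proves Theorem 1. ∎

## 6 Conclusion

We have obtained the 1-point density of the 2B-string through order $a$, with a proved error bound that is uniform in the string length. The scaling law acquires a second log-periodic term. It consists of a constant, a contribution from excitations returning to the critical point, and a contribution from excitations of the neighbours. The last of these separates the string from the three-site model. None of them depends on $L$, so a ring of three sites already agrees with the infinite string through order $a$.

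The exponents $\gamma$ and $\delta$ given by the proof are very small, and we have not tried to optimize them. An estimate for every coupling would require pointwise control of $G$. Whether the expansion persists for infinite time on the infinite string remains open.

## Appendix A: Properties of the kernel

Put $B=\sqrt{2R}$ and $B'=\sqrt{2R'}$.

(a) A primitive of $\psi_R$ is $\sqrt{(v^2-B^2)_+}-v$, which vanishes at $0$ and at $\infty$. For $R'>R$ the difference $\psi_{R'}-\psi_R$ is negative only on $(B,B')$, and its integral there is $-\sqrt{B'^2-B^2}$.

(b) For the first bound, subtract $g(0)$ and use $\psi_R=O(v^{-2})$. The second bound is clear for $\mu\le1$. For $\mu>1$, subtract the mean of $g$ and split

$$\psi_R=\min\{\psi_R,M\}+(\psi_R-M)_+ .$$

The first part has variation $O(M)$, and the second has integral $O(1/M)$. Integration by parts in the first gives the bound $C(M/\mu+1/M)\|g\|_\infty$. Take $M=\sqrt\mu$.

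(c) The value

$$P_\nu^R(\pi/2)=\frac1\nu\sum_{j\ge0}\psi_R\Big(\frac{(j+\frac12)\pi}\nu\Big)$$

is a midpoint sum for $\frac1\pi\int\psi_R=0$. For small $\nu$ it is $O(\nu)$. Otherwise use the splitting in (b), with $M=\max\{1,\sqrt\mu\}$.

The sum for the first part differs from its integral by $O(M/\mu)$. For the second part, substitute $v=(j+\frac12)\pi/\nu$ in each term. Since $\sum_{x\le j+1/2\le2x}(j+\frac12)^{-1}\le C$, its mean over $\nu$ is at most $C\int(\psi_R-M)_+\le C/M$.

(d) The Mehler–Sonine integral and the Dirichlet integral give

$$\int_0^\infty\psi_R(v)\frac{\sin\mu v}v\,dv=\frac\pi2\big(J_0(\mu B)-1\big).$$

Differentiate with respect to $\mu$.

(e) The substitution $u=\cos(v/2)$ gives $\int\Delta=0$. Since $\Delta=-1$ on $[0,b]$ and $\Delta\ge0$ elsewhere, $\int|\Delta|=2b$.

Let $\Lambda(x)=\ln(\sin x/x)$. For $v>b$ we have the identity

$$\ln\frac{1+\Delta(v)}{1+\psi_R(v/\lambda)}=-\frac12\Big(\Lambda\big(\tfrac{v-b}2\big)+\Lambda\big(\tfrac{v+b}2\big)-2\Lambda\big(\tfrac v2\big)\Big).$$

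The right side equals

$$\frac{b^2}8\Big(\frac1{\sin^2(v/2)}-\frac4{v^2}\Big)+O(b^4)=\sum_{j\ne0}\psi_R\Big(\frac{|v+2\pi j|}\lambda\Big)+O(b^4).$$

Exponentiating gives the pointwise estimate, and it also transfers the bound on the peak from $\psi_R$ to $\Delta$. For $v\le b$ both $\Delta(v)$ and $\psi_R(v/\lambda)$ equal $-1$, and the terms with $j\ne0$ sum to $O(b^2)$. ∎

## Appendix B: Calculation of the draft

**The edge.** Write $e^t=1+aE^t$. Then

$$(1-a)\big(4E^t+2a(E^t)^2\big)=E^{t+1}+1-y^t,\qquad E^n=0 .$$

Hence $E^t=E_1^t+aE_2^t+O(a^2)$, where

$$E_1^t=\sum_{k=0}^{n-1-t}4^{-k-1}(1-y^{t+k}),\qquad 4E_2^t=E_2^{t+1}+4E_1^t-2(E_1^t)^2 .$$

It follows that

$$2\epsilon_p/a=R_p[y]+aQ_p[y]+O(a^2). \tag{B1}$$

Here $R_p[y]$ is affine in the $y^{t^++k}$, with coefficients $\pm4^{-k}$, and it equals $R_p$ when $y$ is the neighbour mean of the free orbit. The function $Q_p$ is quadratic, with $|\partial Q_p/\partial y^{t^++k}|\le C3^{-k}$.

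**The crude bound.** Use the coordinate $s=\operatorname{artanh}\xi$. The free backward step is $s'\mapsto\sigma\operatorname{arsinh}(e^{s'})$. It is 1-Lipschitz, has bounded second derivative, and has derivative $x^t$ along the free orbit.

The function $\ln\hat c_t$ is 1-Lipschitz in $s^{t+1}$, also with bounded second derivative. Its derivative $\nu_p$ on the free orbit is $(1-x^{t+1})/2$ for $t\ge0$ and $-x^0$ for $t=-1$. In both cases $|\nu_p|\le\sin\vartheta^{t+1}/c_p$.

With $\hat s=\operatorname{artanh}\hat c_t$, the backward step of Sec. 3.2 reads

$$\cosh^2s^t=\max\{1,(1-\epsilon_t)\cosh^2\hat s\}. \tag{B2}$$

Thus $0\le\hat s-|s^t|\le C\alpha/(\hat c_t+\sqrt\alpha)$. The displacement $d_i^t=s_i^t-\operatorname{artanh}x_i^t$ is therefore $O(n\sqrt\alpha)$, and so $\hat c_p$ is comparable to $c_p$. Summing once more gives

$$|d_i^t|\le C\sum_{t'\ge t}u_{(i,t')},\qquad |\phi_i^t-x_i^t|\le|d_i^t|+a .$$

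For $p=(j,t)$, the number $\hat R_p$ involves only $d_j^{t+1}$ and the forcing of site $j$. Neither bound contains $u_p$. With Eq. (B1) and $U_p\ge c\alpha$, this gives $|\hat R_p-R_p|\le CU_p$.

**Regular codes.** For $q\ne p$ we now have $\epsilon_q<\hat c_q^2$. All sites other than $j$ therefore stay in $[-1,1]$, and the forcing of site $j$ is not truncated.

Let $i\ne j$, or let $i=j$ and $t'>t$. Then $|d_i^{t'}|\lesssim\alpha/\eta$. All forcings differ from the free ones by $\lesssim\sqrt\alpha$. Expanding Eq. (B2) gives

$$d_i^{t'}=x_i^{t'}d_i^{t'+1}-\frac{aR_{(i,t')}}{4x_i^{t'}}$$

up to an error $\lesssim\alpha^{3/2}/\eta+\alpha^2/\eta^3$. Hence $d_i^{t'}=aD_i^{t'}+O(\alpha^{1.45})$, where

$$D_i^{t'}=-\frac14\sum_{k=0}^{n-1-t'}\Big(\prod_{l<k}x_i^{t'+l}\Big)\frac{R_{(i,t'+k)}}{x_i^{t'+k}} .$$

By its definition, $\hat R_p=X+\frac a6X^2+O(a^2)$ with $X=(2\epsilon_p/a)(c_p/\hat c_p)^2$. Collecting the terms of order $a$ gives $\hat R_p=R_p+a\zeta_p+O(\alpha^{1.4})$, with

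$$\zeta_p=Q_p+\frac{R_p^2}6-2R_p\nu_pD_j^{t+1}+\frac12\sum_{t'\ge t^+}\frac{\partial R_p}{\partial y^{t'}}\sum_{i=j\pm1}\Big(E_{1,i}^{t'}x_i^{t'}+\big(1-(x_i^{t'})^2\big)D_i^{t'}\Big).$$

Everything here is evaluated on the free orbit. In particular, $\zeta_p$ is independent of $a$, and $|\zeta_p|\lesssim1/\eta$.

**Oscillation in a cell.** The functions $R$, $Q$ and $E_1$ are uniformly Lipschitz in the angles at their starting time. Insert the sums for $D$ into $\zeta_p$, and say that a term has depth $k$ if its latest factor starts at time $t^++k$. The identity

$$\sin\vartheta^{t'+k}=2^k\sin\vartheta^{t'}\prod_{l<k}|x^{t'+l}|$$

and the bound on $\nu_p$ show that a term of depth $k$ is at most $C2^{-k}/(\eta c_p)$. The terms with $2^k>\alpha^{-0.6}$ therefore sum to $\lesssim\alpha^{0.09}/\eta$.

For smaller depths, the angles of two codes in one cell differ by $O(2^k\alpha^{3/4})=O(\alpha^{0.15})$. If both codes are regular, these terms differ by $\lesssim\alpha^{0.15}/\eta^2$. Both bounds are $\lesssim\alpha^{0.08}$, which proves Lemma 2. ∎

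## Appendix C: The slope of the blunt

We use the van der Corput sublevel estimate [14]: if $|u^{(k)}|\ge1$ on an interval, then the part of that interval where $|u|\le\varepsilon$ has measure at most $C_k\varepsilon^{1/k}$.

Consider

$$u(\vartheta)=\sum_{q=0}^jA_q\cos(2^q\vartheta+\theta_q),\qquad |A_q|\le2^{1-q},\quad |A_j|\ge2^{-j}.$$

In the fourth and fifth derivatives of $2^ju(2^{-j}x)$, the terms $q<j$ contribute at most $2/7$. The line splits into intervals of length $\pi/2$, on each of which the top term of one of these two derivatives is at least $1/\sqrt2$ in modulus. For $\vartheta$ uniform on $[0,2\pi]$ we conclude that

$$\mathbb P(|u|\le\varepsilon)\le C(2^j\varepsilon)^{1/5}. \tag{C1}$$

Now let $\varepsilon\le1$ and $\mathcal A=\{|r_k'|\le\varepsilon\}$, and choose $m$ with $2^m\le\varepsilon^{-1/6}<2^{m+1}$. Note that

$$2r_k'=-\sin\vartheta+\sum_{q=1}^k2^{-q}\sin2^q\vartheta .$$

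If $k<m$, Eq. (C1) applies directly and gives $\mathbb P(\mathcal A)\le C\varepsilon^{1/6}$.

If $k\ge m$, the Cauchy–Schwarz inequality for the average of $2^m$ translates of $1_{\mathcal A}$ gives

$$\mathbb P(\mathcal A)^2\le2^{-m}\sum_{l=0}^{2^m-1}\mathbb P\big(\mathcal A\cap(\mathcal A-2\pi l2^{-m})\big).$$

For $l\ne0$ the shift is an odd multiple of $\pi2^{-j}$ for some $j<m$. In the difference between $2r_k'$ and its translate, the frequencies above $2^j$ cancel and the amplitude at frequency $2^j$ is $2^{1-j}$. So Eq. (C1) applies to this difference, and

$$\mathbb P(\mathcal A)^2\le2^{-m}+C(2^m\varepsilon)^{1/5}\le C\varepsilon^{1/6}.$$

This proves Lemma 3. ∎
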